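# An elementary proof of compactness for Steklov isospectral planar domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin and Wang recently proved that every Steklov isospectral family of smooth planar domains is compact in the $C^\infty$ topology. We give a short, self-contained proof that treats all connectivities at once. Ky Fan's inequality shows that the spectrum bounds, in every $C^m$ norm, the kernel of the difference between the Dirichlet-to-Neumann map and $\sqrt{-d^2/ds^2}$. The maximum principle and Fourier series then bound the boundary curves directly.

## 1. Introduction

A *domain* is a compact connected two-dimensional submanifold $\Omega\subset\mathbb C$ with $C^\infty$ boundary. Its Dirichlet-to-Neumann map is $\Lambda f=\partial_\nu h$, where $h$ is the harmonic extension of $f$ and $\nu$ is the outward unit normal. The eigenvalues $0=\sigma_0\le\sigma_1\le\cdots$ of $\Lambda$ form the Steklov spectrum.

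**Theorem 1.** *Let $\Omega_1,\Omega_2,\dots$ be domains with the same Steklov spectrum. After passing to a subsequence and translating each domain, there are a domain $\Omega_*$ and diffeomorphisms $F_k:\Omega_*\to\Omega_k$ that converge in $C^\infty(\Omega_*,\mathbb C)$ to an immersion.*

In particular, the pullbacks of the Euclidean metric by the $F_k$ converge in $C^\infty$ to a smooth metric on $\Omega_*$. So every Steklov isospectral family of compact smooth planar domains is compact in the $C^\infty$ topology. This is the main theorem of Jin and Wang [11, Definition 1.1 and Theorem 1.2].

### Previous results

For simply connected domains, Edward [4] proved compactness in $H^s$ for $s<5/2$. Jollivet and Sharafutdinov [9] obtained $C^\infty$ compactness by estimating zeta-invariants. The multiply connected case was posed by Colbois, Girouard, Gordon and Sher [1, Open Question 8.5]. Jin and Wang settled it for two boundary components in [10] and for three or more in [11].

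To my knowledge, this is the only earlier proof of the full theorem. It builds on [9] and [10]. It also uses hyperbolic uniformization, the Guillarmou–Guillopé determinant formula, Selberg zeta functions and heat traces on degenerating surfaces, and graph models for small eigenvalues. These papers contain further results, on determinants and on flat surfaces not embedded in the plane, which we neither use nor reprove.

### What is new

The contribution of this paper is the proof. It uses no conformal maps, moduli spaces, zeta functions, determinants or pseudodifferential calculus, and it does not assume the simply or doubly connected case.

Let $D=-i\,d/ds$, where $s$ is boundary arclength. Let $e_j$ be the Fourier basis of the boundary, ordered by the eigenvalues $\mu_j$ of $|D|$, and put $R=\Lambda-|D|$. The main new estimate is

$$
|\langle Re_j,e_k\rangle|^2\le T_j\,(2\mu_j+T_0)\quad(k\le j),
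\qquad\text{where } T_j=\sum_{l\ge j}(\sigma_l-\mu_l).
$$

The right side depends only on the spectrum and decays rapidly. So the kernel of $R$ is bounded in $C^\infty$ over an isospectral family (Section 3). Comparing the Green function of $\Omega$ with that of an inscribed disc then gives a collar of uniform width (Section 4). The Cauchy–Riemann equation for the position vector bounds the boundary curves in $C^\infty$ (Section 5). The Arzelà–Ascoli theorem finishes the proof (Section 6).

We use only textbook facts: Green's formula, boundary regularity for the Dirichlet problem, the maximum principle, the min–max principle, basic properties of the trace, invariance of domain and winding numbers. Known facts about the Steklov problem are credited where they appear and are reproved.

## 2. Notation and two basic facts

Let $L_1,\dots,L_n$ be the lengths of the boundary components of $\Omega$, and put $S=\bigsqcup_{a=1}^n\mathbb R/L_a\mathbb Z$. Parametrize the boundary by arclength, $z:S\to\partial\Omega$, with $\Omega$ on the left. The unit tangent $u$, the outward normal $\nu$ and the curvature $\kappa$ satisfy

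$$u=z',\qquad \nu=-iu,\qquad u'=i\kappa u.$$

We regard $\Lambda$ as an operator on $S$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ inner product and norm.

Consider the functions that equal $L_a^{-1/2}e^{2\pi iks/L_a}$, $k\in\mathbb Z$, on the $a$-th circle and vanish on the others. They form an orthonormal basis. Enumerate it as $e_0,e_1,\dots$ so that

$$De_j=\pm\mu_je_j,\qquad 0=\mu_0\le\mu_1\le\cdots .$$

Then $|D|e_j=\mu_je_j$, and $\mu_j$ grows linearly in $j$.

For $s,t$ on the same circle, of length $L$, define the chordal distance

$$c(s,t)=\frac L\pi\left|\sin\frac{\pi(s-t)}L\right|.$$

Let $V_0$ be the operator with kernel $-\frac1\pi\log c(s,t)$ on each circle and kernel $0$ between different circles. The series $-\log|2\sin(x/2)|=\sum_{k\ge1}k^{-1}\cos kx$ shows that $V_0e_j=\mu_j^{-1}e_j$ when $\mu_j\neq0$. Also, $V_0$ preserves locally constant functions. If $\Pi$ denotes the orthogonal projection onto these, then

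$$|D|V_0=I-\Pi,\qquad D^2V_0=|D|.\tag{1}$$

Call an operator *smoothing* if its kernel lies in $C^\infty(S\times S)$. The next lemma is classical; see [3, 7].

**Lemma 2.** *The operator $R=\Lambda-|D|$ is smoothing.*

*Proof.* Green's representation formula on the boundary reads $I=V\Lambda+K$, where

$$V(s,t)=-\frac1\pi\log|z(s)-z(t)|,\qquad K(s,t)=\frac1\pi\operatorname{Im}\frac{z'(t)}{z(t)-z(s)} .$$

Near the diagonal, $z(t)-z(s)=(t-s)q(s,t)$ with $q$ smooth and nonzero. Hence $V-V_0$ is smoothing. So is $K$, whose kernel there equals $\frac1\pi\operatorname{Im}(\partial_tq/q)$. Applying $|D|$ to Green's formula and using (1) gives

$$R=\Pi\Lambda-|D|(V-V_0)\Lambda-|D|K .$$

The operators $\Lambda$ and $|D|$ are symmetric and continuous on $C^\infty(S)$. Composing either one with a smoothing operator, on either side, therefore gives a smoothing operator. ∎

Thus $\Lambda$ is a bounded perturbation of $|D|$. It has an orthonormal basis of smooth eigenfunctions $\varphi_j$ with $\Lambda\varphi_j=\sigma_j\varphi_j$. By min–max, $\sigma_j-\mu_j$ is bounded.

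The next lemma says that energy dominates area. The idea of testing it on the $e_j$ is taken from [8, Lemma 2.1]; see also [11, Section 3].

**Lemma 3.** *Both $\Lambda-D$ and $\Lambda+D$ are nonnegative on $C^\infty(S)$.*

*Proof.* Let $h=h_1+ih_2$ be the harmonic extension of $f$, with $h_1,h_2$ real. By Stokes' theorem,

$$|\langle Df,f\rangle|=2\left|\int_\Omega dh_1\wedge dh_2\right|\le\int_\Omega\left(|\nabla h_1|^2+|\nabla h_2|^2\right)=\langle\Lambda f,f\rangle .\qquad∎$$

## 3. The spectrum bounds the remainder

We use Ky Fan's form of the min–max principle [5]. Let $A$ be a nonnegative self-adjoint operator with discrete spectrum, and let $f_0,\dots,f_{N-1}$ be orthonormal vectors in its domain. Then $\sum_{j<N}\langle Af_j,f_j\rangle$ is at least the sum of the $N$ smallest eigenvalues of $A$.

A sequence *decays rapidly* if it is $O(j^{-m})$ for every $m$. Put $\varepsilon_j=\langle Re_j,e_j\rangle$.

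**Lemma 4.** *The sequence $\sigma_j-\mu_j$ decays rapidly, and for every $N\geq 0$,*

$$\sum_{j\ge N}\varepsilon_j\ \le\ T_N:=\sum_{j\ge N}(\sigma_j-\mu_j).\tag{2}$$

*Proof.* Apply Ky Fan's inequality to $|D|=\Lambda-R$ with the vectors $\varphi_j$, and to $\Lambda=|D|+R$ with the vectors $e_j$. This gives

$$\sum_{j<N}\langle R\varphi_j,\varphi_j\rangle\ \le\ \sum_{j<N}(\sigma_j-\mu_j)\ \le\ \sum_{j<N}\varepsilon_j.\tag{3}$$

A smoothing operator is trace class, so both outer sums converge to $\operatorname{Tr}R$. Their terms decay rapidly, because $R\Lambda^m$ and $R|D|^m$ are bounded and

$$\sigma_j^m\langle R\varphi_j,\varphi_j\rangle=\langle R\Lambda^m\varphi_j,\varphi_j\rangle,\qquad \mu_j^m\varepsilon_j=\langle R|D|^me_j,e_j\rangle .$$

Hence the middle sum in (3) equals $\operatorname{Tr}R+O(N^{-m})$ for every $m$. Taking consecutive differences shows that $\sigma_j-\mu_j$ decays rapidly. Moreover,

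$$\sum_{j\ge0}(\sigma_j-\mu_j)=\operatorname{Tr}R=\sum_{j\ge0}\varepsilon_j .$$

Subtracting the right inequality in (3) from this identity gives (2). ∎

The rapid decay of $\sigma_j-\mu_j$, in this generality, and the following lemma are due to Girouard, Parnovski, Polterovich and Sher [7].

**Lemma 5.** *The spectrum determines $n$ and the multiset $\{L_1,\dots,L_n\}$.*

*Proof.* For $\operatorname{Re}\zeta>0$ we have $\sum_je^{-\zeta\mu_j}=\sum_a\coth(\pi\zeta/L_a)$. This differs from $\sum_je^{-\zeta\sigma_j}$ by at most $|\zeta|\sum_j|\sigma_j-\mu_j|$. So the spectrum determines the function

$$t\longmapsto\lim_{\eta\downarrow0}\ \pi\eta\sum_je^{-(\eta+it)\sigma_j}=\sum_aL_a\mathbf 1_{L_a\mathbb Z}(t).$$

The least $t>0$ at which this function is nonzero is the shortest length $L$. Subtract $L\mathbf 1_{L\mathbb Z}$ and repeat. ∎

**From now on $\Omega$ ranges over a fixed isospectral family.** By Lemma 5, we may use the same $S$, $e_j$ and $\mu_j$ for all members. The rapidly decaying sequence $T_N$ is then *the same for all members*. It therefore does not matter that the constants in the proof of Lemma 4 depended on the domain. "Uniform" will mean independent of the member of the family.

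**Proposition 6.** *For $k\le j$,*

$$|\langle Re_j,e_k\rangle|^2\le T_j\,(2\mu_j+T_0).\tag{4}$$

*Consequently, the kernel $R(s,t)$ is uniformly bounded in $C^m(S\times S)$ for every $m$.*

*Proof.* Given $j$, choose the sign in $A=\Lambda\pm D$ so that $Ae_j=Re_j$. By Lemma 3, $\varepsilon_j=\langle Ae_j,e_j\rangle\ge0$. This holds for every $j$, so (2) gives $\varepsilon_j\le T_j$ and $\varepsilon_k\le T_0$. The Cauchy–Schwarz inequality for the nonnegative form of $A$ now yields

$$|\langle Re_j,e_k\rangle|^2=|\langle Ae_j,e_k\rangle|^2\le\langle Ae_j,e_j\rangle\langle Ae_k,e_k\rangle\le\varepsilon_j(2\mu_k+\varepsilon_k).$$

Since $\mu_k\le\mu_j$, this proves (4).

As $R$ is symmetric, $\langle Re_j,e_k\rangle$ decays rapidly in $\max(j,k)$, with uniform constants. The $C^m$ norm of $e_j$ is $O((1+j)^m)$. So the series

$$R(s,t)=\sum_{j,k}\langle Re_j,e_k\rangle\,e_k(s)\overline{e_j(t)}$$

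converges in every $C^m$ with a uniform bound. ∎

## 4. A uniform collar

We use the elementary inequalities

$$\frac13\le\frac1{\sin^2\beta}-\frac1{\beta^2}\le1\qquad(0<\beta\le\pi/2).\tag{5}$$

The upper bound follows from $\cot\beta\le1/\beta$. For the lower bound, the middle expression equals $\sum_{k\ne0}(\beta-k\pi)^{-2}$. This function is even and convex on $(-\pi,\pi)$, and its value at $0$ is $1/3$.

The next proof uses the classical domain monotonicity of the boundary Poisson kernel; see, for example, [12].

**Lemma 7.** *There is a uniform $\rho>0$ such that every open disc $B\subset\Omega$ whose boundary meets $\partial\Omega$ in at least two points has radius at least $\rho$.*

*Proof.* Let $G_\Omega\ge0$ be the Dirichlet Green function of $\Omega$. Off the diagonal it is smooth up to the boundary, and it vanishes when either argument is on the boundary. For distinct boundary points $x=z(s)$ and $y=z(t)$, put

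$$H_\Omega(x,y)=\partial_{\nu_x}\partial_{\nu_y}G_\Omega(x,y)=\lim_{\eta\downarrow0}\eta^{-2}\,G_\Omega(x-\eta\nu_x,\,y-\eta\nu_y).$$

Harmonic extension has kernel $-\partial_{\nu_y}G_\Omega$. So the kernel of $\Lambda$ off the diagonal is $-H_\Omega$. By (1), the kernel of $|D|$ off the diagonal is $-\partial_s^2V_0(s,t)=-1/(\pi c(s,t)^2)$, where we set $c=\infty$ between different circles. Therefore

$$\pi H_\Omega(x,y)=c(s,t)^{-2}-\pi R(s,t).\tag{6}$$

Let $d(s,t)$ be the arclength distance on $S$, again $\infty$ between different circles. The upper bound in (5) gives $c^{-2}\le d^{-2}+\pi^2/\min_aL_a^2$. By Proposition 6, there is a uniform $M>0$ with

$$\pi H_\Omega(x,y)\le d(s,t)^{-2}+M.\tag{7}$$

Now suppose that $x,y\in\partial B$. The maximum principle gives $G_B\le G_\Omega$ on $B\times B$. Since $B$ and $\Omega$ have the same outward normals at $x$ and $y$, it follows that $H_B(x,y)\le H_\Omega(x,y)$. For a round disc, $\Lambda=|D|$ and $c$ is the Euclidean distance. So (6) applied to the disc gives $\pi H_B(x,y)=|x-y|^{-2}$. Together with (7), this yields

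$$\frac1{|x-y|^2}-\frac1{d(s,t)^2}\le M .$$

Let $r$ be the radius of $B$, and let $2\beta\in(0,\pi]$ be the angle that $x$ and $y$ subtend at its centre. Then $|x-y|=2r\sin\beta$. Polar coordinates about the centre show that every path from $x$ to $y$ avoiding $B$ has length at least $2r\beta$. So $d(s,t)\ge2r\beta$, and by (5),

$$M\ge\frac1{4r^2}\left(\frac1{\sin^2\beta}-\frac1{\beta^2}\right)\ge\frac1{12r^2}.$$

Take $\rho=(12M)^{-1/2}$. ∎

The passage from unique nearest points to a collar is standard (compare [6]), but we include it. Put

$$\delta(x)=\operatorname{dist}(x,\mathbb C\setminus\Omega),\qquad \Phi(s,r)=z(s)+ir\,u(s).$$

**Lemma 8.** *We have $\kappa\le1/\rho$, and $\Phi$ is a diffeomorphism from $S\times[0,\rho)$ onto $\{x\in\Omega:\delta(x)<\rho\}$. Where $r\le\rho/2$, the collar coordinates satisfy $|\nabla r|=1$ and $|\nabla s|\le2$.*

*Proof.* By Lemma 7, each point $x$ of the open set $U=\{0<\delta<\rho\}$ has a unique nearest boundary point $z(s(x))$. Uniqueness and compactness make $s(x)$ continuous. The map

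$$\Psi:U\to S\times(0,\rho),\qquad\Psi(x)=(s(x),\delta(x)),$$

satisfies $\Phi\circ\Psi=\mathrm{id}$. So it is injective, and its image is open by invariance of domain. The image is also closed in $S\times(0,\rho)$, because it equals $\{(s,r):\delta(\Phi(s,r))=r\}$. It meets every component, as one sees by taking $x$ near each boundary curve. Hence $\Psi$ is a bijection with inverse $\Phi$.

In particular, for all $s$ and all $0<r<\rho$, the function $t\mapsto|z(t)-\Phi(s,r)|^2$ has a minimum at $t=s$. Its second derivative there is $2(1-r\kappa(s))$. So $\kappa\le1/\rho$. The remaining assertions follow from $\partial_s\Phi=(1-r\kappa)u$ and $\partial_r\Phi=iu$. ∎

## 5. Bounds for the boundary curves

Translate each domain so that it contains $0$. Its diameter is that of its outer boundary curve, so $|z|\le\max_aL_a$.

**Proposition 9.** *The parametrization $z$ is uniformly bounded in $C^m(S)$ for every $m$.*

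The proof adapts two known ideas. One is the pointwise inequality of Córdoba and Córdoba [2]. The other is the principle that a unimodular function is as regular as its negative-frequency part, due to Peller and Khrushchev [13].

*Proof.* The harmonic extension of $z$ is the identity map of $\Omega$. Hence $\Lambda z=\nu=Dz$, that is, $(D-|D|)z=Rz$. Differentiating gives

$$(D-|D|)u=w,\qquad w:=(Rz)'.\tag{8}$$

By Proposition 6 and the bound on $|z|$, the function $w$ is uniformly bounded in every $C^m$. We now work on one circle $\mathbb R/L\mathbb Z$ at a time.

*Step 1: the curvature is bounded.* Identify this circle with the boundary of a round disc of perimeter $L$, whose Dirichlet-to-Neumann map is $|D|$. Let $h$ be the harmonic extension of $u$ to that disc. Since $|u|=1$, the maximum principle gives $|h|\le1$. So on the boundary of the disc,

$$0\le\partial_\nu|h|^2=2\operatorname{Re}(\bar u\,|D|u).$$

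By (8),

$$\kappa=\bar u\,Du=\operatorname{Re}(\bar u\,|D|u)+\operatorname{Re}(\bar uw)\ge-\|w\|_\infty .$$

Lemma 8 gives $\kappa\le1/\rho$. Thus $|u'|=|\kappa|$ is uniformly bounded.

*Step 2: higher derivatives.* For $N\ge1$, let $P_N$ be the orthogonal projection onto the Fourier modes $e^{2\pi iks/L}$ with $k\ge N$. Write $u'=p+v$, where $p=P_1u'$ and $v$ has only negative frequencies. Equation (8) says that $v=iw/2$. So $v$ is uniformly bounded in every $C^m$. By Step 1, $\|p\|_\infty$ is uniformly bounded as well.

Differentiating $u\bar u=1$ gives

$$u'=-u^2\,\overline{u'}=-\bar p\,u^2-\bar v\,u^2 .$$

Multiplication by $\bar p$ lowers frequencies, so $P_N(\bar p\,u^2)=P_N\big(\bar p\,P_N(u^2)\big)$. Therefore

$$\|P_Np\|\le\|p\|_\infty\|P_N(u^2)\|+\|P_N(\bar vu^2)\|.\tag{9}$$

For smooth $f$ and $m\ge1$, Parseval's identity gives

$$\sum_{N\ge1}\big(N^{2m}-(N-1)^{2m}\big)\|P_Nf\|^2=\Big(\frac L{2\pi}\Big)^{2m}\|P_1f^{(m)}\|^2 .$$

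Taking the $\ell^2$ norm of (9) in $N$ with these weights, we obtain

$$\|p^{(m)}\|\le\|p\|_\infty\|(u^2)^{(m)}\|+\|(\bar vu^2)^{(m)}\| .$$

The Sobolev space $H^m$ of the circle is an algebra for $m\ge1$, and $u^{(m+1)}=p^{(m)}+v^{(m)}$. Hence

$$\|u\|_{H^{m+1}}\le C_m\big(1+\|u\|_{H^m}^2\big)\qquad(m\ge1),$$

with uniform constants $C_m$. Step 1 bounds $u$ in $H^1$. By induction, $u=z'$ is uniformly bounded in every $H^m$, and hence in every $C^m$. ∎

## 6. Proof of Theorem 1

Translate the domains as in Section 5, and let $z_k:S\to\partial\Omega_k$ be their boundary parametrizations. By Proposition 9 and the Arzelà–Ascoli theorem, we may pass to a subsequence along which $z_k\to z_\infty$ in $C^\infty(S)$.

Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=1$ and $\chi(r)=0$ for $r\ge\rho/2$. Choose $l$ so large that

$$\|\chi'\|_\infty\|z_k-z_l\|_\infty+2\|z_k'-z_l'\|_\infty\le\tfrac12\qquad\text{for }l\le k\le\infty .$$

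Put $\Omega_*=\Omega_l$, and let $(s,r)$ be its collar coordinates from Lemma 8. For $l\le k\le\infty$, define $F_k:\Omega_*\to\mathbb C$ by

$$F_k(x)=x+\chi(r)\big(z_k(s)-z_l(s)\big)$$

in the collar, and by $F_k(x)=x$ elsewhere. These maps are smooth, and $F_k\to F_\infty$ in $C^\infty(\Omega_*,\mathbb C)$. By Lemma 8 and the choice of $l$, the operator norm of $dF_k-I$ is at most $1/2$ everywhere. So every $F_k$, including $F_\infty$, is an orientation-preserving immersion.

It remains to show that $F_k$ maps $\Omega_*$ bijectively onto $\Omega_k$ when $k<\infty$. Since $F_k\circ z_l=z_k$, it maps $\partial\Omega_*$ bijectively onto $\partial\Omega_k$. Let $y\notin\partial\Omega_k$. The Jacobian of $F_k$ is positive, so the number of preimages of $y$ equals the total winding number of $z_k$ about $y$. This is $1$ if $y\in\Omega_k$ and $0$ otherwise. In particular, $F_k(\Omega_*)=\Omega_k$. Finally, $F_k$ is an open map on the interior of $\Omega_*$, so no interior point is sent to $\partial\Omega_k$.

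Thus $F_k:\Omega_*\to\Omega_k$ is a bijective immersion of compact surfaces with boundary, and hence a diffeomorphism. ∎

## References

1. B. Colbois, A. Girouard, C. Gordon, D. Sher, *Some recent developments on the Steklov eigenvalue problem*, Rev. Mat. Complut. 37 (2024), 1–161.
2. A. Córdoba, D. Córdoba, *A pointwise estimate for fractionary derivatives with applications to partial differential equations*, Proc. Natl. Acad. Sci. USA 100 (2003), 15316–15317.
3. J. Edward, *An inverse spectral result for the Neumann operator on planar domains*, J. Funct. Anal. 111 (1993), 312–322.
4. J. Edward, *Pre-compactness of isospectral sets for the Neumann operator on planar domains*, Comm. Partial Differential Equations 18 (1993), 1249–1270.
5. K. Fan, *On a theorem of Weyl concerning eigenvalues of linear transformations I*, Proc. Natl. Acad. Sci. USA 35 (1949), 652–655.
6. H. Federer, *Curvature measures*, Trans. Amer. Math. Soc. 93 (1959), 418–491.
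7. A. Girouard, L. Parnovski, I. Polterovich, D. Sher, *The Steklov spectrum of surfaces: asymptotics and invariants*, Math. Proc. Cambridge Philos. Soc. 157 (2014), 379–389.
8. A. Jollivet, V. Sharafutdinov, *An inequality for the Steklov spectral zeta function of a planar domain*, J. Spectr. Theory 8 (2018), 271–296. Numbering as in arXiv:1510.06548.
9. A. Jollivet, V. Sharafutdinov, *Steklov zeta-invariants and a compactness theorem for isospectral families of planar domains*, J. Funct. Anal. 275 (2018), 1712–1755.
10. Y. Jin, Z. Wang, *Steklov spectral geometry for annular surfaces: inverse spectral results and isospectral compactness*, arXiv:2607.10108 (2026).
11. Y. Jin, Z. Wang, *The Steklov determinant and compactness of isospectral planar domains*, arXiv:2608.22330 (2026).
12. G. Lawler, *Conformally Invariant Processes in the Plane*, Math. Surveys Monogr. 114, Amer. Math. Soc., 2005.
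13. V. Peller, S. Khrushchev, *Hankel operators, best approximations, and stationary Gaussian processes*, Russian Math. Surveys 37:1 (1982), 61–144.
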